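\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Singular solutions of the capillary equation with negative gravity:\\
Existence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the isolated singularities of the pendent drop equation
\[
\dv\Big(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\Big)+u=0
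\]
in the plane, with no assumption of symmetry, sign or growth. In 1975,
Concus and Finn found a radial solution $U(r)\sim 1/r$, and Nickolov later
proved that it is the only radial singular solution up to sign. We show that
every non-removable singularity is either \emph{weak} ($u$ is continuous and
its graph is an analytic surface with a vertical tangent plane) or
\emph{strong}, in which case
\[
\pm u(x)=U(|x|)+O\big(|x|^{-2}e^{-\sqrt3/(2|x|^2)}\big)\quad\text{as }x\to0.
\]
We construct solutions with weak singularities, as well as non-radial
solutions with strong singularities for which this error term is attained.
Thus the Concus--Finn solution is not unique without symmetry, but it gives
the profile of every unbounded solution up to an exponentially small error.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

A basic problem for a nonlinear elliptic equation is to list all the ways in
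which a solution can behave at an isolated singular point. For equations of
$p$-Laplace type, the theory starts with Serrin \cite{Se}. In the presence of
a power absorption, Friedman and V\'eron \cite{FV} showed that the singularity
of a positive solution is removable, weak or strong, and that all strong
singularities have the same profile. Chang and C\^irstea \cite{CC} extended
this trichotomy to weighted operators and regularly varying nonlinearities,
including the critical case. For recent work on source terms, see \cite{XY}.

In these results the flux grows like a positive power of the gradient. We
consider the classical example with bounded flux, the capillary equation
\begin{equation}\label{cap}
\dv Tu=\kappa u,\qquad Tu:=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}.
\end{equation}
What is known depends on the sign of $\kappa$.
\begin{enumerate}
\item[(a)] If $\kappa\ge0$, then every isolated singularity is removable. For
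minimal surfaces this is Bers' theorem \cite{Be}; for $\kappa>0$, see
\cite{CF0,Fi}.
\item[(b)] If $\kappa<0$, then \eqref{cap} describes a hanging drop, and
removability fails. We may take $\kappa=-1$ by scaling. Concus and Finn
\cite{CF1} constructed a radial solution in a punctured disc with
\[
U(r)=\frac1r-\frac52\,r^3+O(r^7)\quad\text{as }r\to0^+.
\]
They raised the question of its uniqueness and proved it in a restricted class
of radial solutions \cite{CF2}. Bidaut-V\'eron \cite{BV} enlarged this class
and showed that $U$ extends to all $r>0$. Nickolov \cite{Ni} proved that
$\pm U$ are the only radial solutions with a non-removable singularity.
\end{enumerate}
The results in (b) concern an ordinary differential equation. They leave the
following question: \emph{which isolated singularities can occur when no
symmetry is assumed, and is the Concus--Finn solution the only one?} To our
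knowledge this has remained open, and even an upper bound on the growth of a
general solution was not available.

We answer the question in the plane. Let $B_r\subset\RR^2$ be the open disc of
radius $r$ about $0$, and let $B_r^*=B_r\setminus\{0\}$. By a \emph{solution}
we mean a function $u\in C^2(B^*_{2r_0})$, for some $r_0>0$, such that
\begin{equation}\label{eq}
\dv Tu+u=0\quad\text{in }B_{2r_0}^*.
\end{equation}
If $u$ is a solution, then so is $-u$. Throughout, $U$ is the solution of
\cite{CF1}. Our proofs use only that it is radial and tends to $\infty$ at $0$.

\begin{theorem}[Classification of singularities]\label{main}
Let $u$ be any solution of \eqref{eq}.
\begin{enumerate}
\item[\rm(a)] If $u$ is unbounded near $0$, then it has a \emph{strong
singularity}: $|\nabla u(x)|\to\infty$ as $x\to0$ and, after replacing $u$ by
$-u$ if necessary, there is a constant $C$ such that
\begin{equation}\label{rate}
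|u(x)-U(|x|)|\le \frac{C}{|x|^{2}}\exp\Big(-\frac{\sqrt3}{2|x|^2}\Big)
\quad\text{for all small }|x|>0.
\end{equation}
\item[\rm(b)] If $u$ is bounded near $0$, then it extends continuously to $0$,
the graph of the extension is a real-analytic surface, and exactly one of the
following holds:
\begin{enumerate}
\item[\rm(i)] the singularity is \emph{removable}, that is, $u$ is an analytic
solution in the whole disc;
\item[\rm(ii)] the singularity is \emph{weak}, that is, the tangent plane at
$(0,u(0))$ is vertical and $|\nabla u(x)|\to\infty$ as $x\to0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Our second result shows that both kinds of singularity occur and that $U$ is
far from being the only strong one.

\begin{theorem}[Existence and non-uniqueness]\label{exist}
\begin{enumerate}
\item[\rm(i)] For every $z_0\in\RR$, there is a solution of \eqref{eq} with a
weak singularity and $u(0)=z_0$.
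\item[\rm(ii)] For every integer $m\ge2$ and every $c\in\RR$, there is a
solution of \eqref{eq} such that, in polar coordinates,
\begin{equation}\label{modes}
u(r,\vartheta)=U(r)+\frac1{r^2}\exp\Big(-\frac{\sqrt{m^2-1}}{2r^2}\Big)
\big(c\cos m\vartheta+o(1)\big)\quad\text{as }r\to0^+.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The case $m=2$ of \eqref{modes} shows that \eqref{rate} is sharp. The radius
$r_0$ in Theorem~\ref{exist} depends on the parameters, and we make no claim
about solutions on all of $\RR^2\setminus\{0\}$. We do not treat higher
dimensions, since Lemmas~\ref{curv} and~\ref{cyl} use two-dimensional arguments.
\end{remark}

The plan of the proof of \eqref{rate} resembles that of Chang and C\^irstea
\cite[Section~3]{CC}, who build on C\^irstea and Du \cite{CD}. They move the
singularity to $s=\infty$ by a change of variable and prove a coarse bound.
They then compare the solution with a family of barriers indexed by $\eta>0$.
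The coarse bound makes each comparison possible, and all the barriers work on
the same neighbourhood of the singularity. The exact behaviour is obtained by
letting $\eta\to0$.

Two features of \eqref{eq} require different arguments. First, the
zero-order term has the wrong sign for a comparison principle. We therefore
apply the barriers to an integral inequality for the support function of the
level curves. Second, no Harnack inequality on circles is available at the
outset. Indeed, the limiting equation $\dv(\nabla v/|\nabla v|)+v=0$ is solved
not only by $1/|x|$ but also by the dipole $2x_1/|x|^2$. We exclude such
profiles by a conservation law.

Several geometric tools are borrowed. Curvature estimates by blow-up are
as in \cite{RST}. Lemma~\ref{cyl} uses ideas on infinite boundary values from
\cite{Sp,HRS}. The conservation law is a form of the balancing formula of
\cite{KKS}, and the support function of level curves was used for minimal
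surfaces in \cite{Lo}.

\medskip
\textbf{Notation.} We write $W=\sqrt{1+|\nabla u|^2}$ and denote points of
$\RR^3$ by $(x,z)$. The graph $M$ of $u$ has upward unit normal $n=(-Tu,\nu)$,
where $\nu=1/W$, and second fundamental form $A$. Equation \eqref{eq} says that
the mean curvature $H=\dv_Mn$ equals $z$. Constants $C$ may depend on $u$. We
fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and
set $\zeta_\eps(x)=\zeta(x/\eps)$. Since $\int|\nabla\zeta_\eps|=O(\eps)$,
isolated points can be ignored when the divergence theorem is applied to a
bounded planar field.

\medskip
\emph{Structure of the paper.} Section~\ref{appl} gives two consequences of
Theorem~\ref{main}. We prove Theorem~\ref{main}(a) in Section~\ref{seca} and
Theorem~\ref{main}(b) in Section~\ref{secb}. The comparison and blow-up lemmas
used in Section~\ref{seca} are established in Section~\ref{tools}.
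Section~\ref{secex} contains the proof of Theorem~\ref{exist}. Standard
results are collected in Appendix~\ref{app}.

\section{Applications}\label{appl}

The first consequence is immediate from Theorem~\ref{main}.

\begin{corollary}
For every solution of \eqref{eq}, the limit of $|x|\,u(x)$ as $x\to0$ exists
and belongs to $\{-1,0,1\}$. The singularity is removable if and only if
$\liminf_{x\to0}|\nabla u(x)|<\infty$.
\end{corollary}

We also recover the planar radial uniqueness theorem of \cite{Ni}, which is
not used in our proofs.

\begin{corollary}
A radial solution of \eqref{eq} with a non-removable singularity equals $U$ or
$-U$ near $0$.
\end{corollary}

\begin{proof}
A weak singularity cannot be radial, since its tangent plane is vertical. Fora strong one, the function $\phi$ in \eqref{lin} below depends only on $s$, and
$\phi,\phi'\to0$. Variation of constants gives
$|\phi(s)|+|\phi'(s)|\le C\int_s^\infty\tau^{-3/2}(|\phi|+|\phi'|)\,d\tau$.
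Hence $\phi=0$ for large $s$.
\end{proof}

\section{Proof of Theorem~\ref{main}(a): Classification of unbounded singularities}
\label{seca}

We use the following facts, which are proved in Section~\ref{tools}. Each of
them applies to $-u$ as well.

\begin{enumerate}
\item[(T1)] \emph{Comparison with a cone} (Lemma~\ref{cone}). Let
$\Omega\subset B_\rho^*$ be open, with $\rho\le r_0$. If $u\le t$ on
$\partial\Omega\setminus\{0\}$ and $|x|\,u(x)\le1/2$ in $\Omega$, then
$u\le t+\rho$ in $\Omega$.

\item[(T2)] \emph{Limit circles} (Lemma~\ref{circle}). Let $x_k\to0$,
$t_k=u(x_k)\to\infty$ and $\liminf t_k|x_k|>0$. Along a subsequence,
$t_kx_k\to y\neq0$, and the surfaces $t_k(M-(0,t_k))$, based at $(t_kx_k,0)$,
converge smoothly to $(\Gamma\setminus\{0\})\times\RR$. Here $\Gamma$ is a unit
circle through $y$, which we call a \emph{limit circle} of $u$, and $Tu$
converges to its inner normal. The origin lies on $\Gamma$ or inside $\Gamma$.
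In the latter case, the level curve through $x_k$ is a closed curve around $0$
for large $k$, and these curves shrink to $0$. Moreover,
\begin{equation}\label{apr}
|u(x)|\le C/|x|\quad\text{in }B_{r_0}^*.
\end{equation}

\item[(T3)] \emph{Convex level curves} (Lemma~\ref{convex}). Suppose that
$u\to\infty$ at $0$. Then $|\nabla u|\to\infty$, and for large $t$ the set
$\{u=t\}\cap B_{r_0}^*$ is a single strictly convex closed curve around $0$.
Any sequence $t_k\to\infty$ has a subsequence along which $t_k(M-(0,t_k))$
converges smoothly to a whole vertical cylinder of radius one.
\end{enumerate}

We also need a conservation law. Let $e$ be a unit vector, let
$f\in C_c^\infty(\RR)$, and put $G(t)=\int_{-\infty}^t\tau f(\tau)\,d\tau$.
Since $\dv(We-(\partial_eu)Tu)=u\,\partial_eu$ and $W-Tu\cdot\nabla u=1/W$, we have
\begin{equation}\label{cons}
\dv\mathcal F=f'(u)\,Tu\cdot e,\qquad
\mathcal F:=f(u)W\big(e-(Tu\cdot e)Tu\big)-G(u)e .
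\end{equation}
Fix $t_0>\max_{|x|=r_0}|u|$. If $f$ is supported in $(t_0,\infty)$, then
$\mathcal F$ vanishes near $\partial B_{r_0}$.

\subsection{An unbounded solution tends to infinity}

\begin{proposition}\label{infty}
If $u$ is unbounded near $0$, then $u\to\infty$ or $u\to-\infty$ as $x\to0$.
\end{proposition}

\begin{proof}
In Steps 1--3 we show that some limit circle of $u$ or of $-u$ has the origin
in its interior. Suppose, on the contrary, that all of them pass through $0$.
We may assume that $u$ is unbounded above. By (T1) with $\Omega=B_\rho^*$,
there are points $x_k\to0$ with $|x_k|u(x_k)>1/2$. After passing to a
subsequence and rotating, they produce the limit circle $\Gamma_0$ with centre
$e=(1,0)$. Set
\[
\eps_k=1/u(x_k),\qquad u_k(y)=\eps_ku(\eps_ky),\qquad X_k(y)=(Tu)(\eps_ky).
\]
Then $-\dv X_k=u_k$, $|X_k|\le1$ and $|u_k|\le C/|y|$. Let
$P^\pm=\{\pm y_1>0\}$ and $d(y)=2y_1/|y|^2$. In polar coordinates,
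$\nabla d/|\nabla d|=-(\cos2\vartheta,\sin2\vartheta)$, which equals $e$ on the
line $y_1=0$.

\medskip
\textbf{Step 1.} \emph{Along a subsequence, $u_k\to u_\infty$ locally
uniformly in $\RR^2\setminus\{0\}$ and $X_k\to X$ in $L^1_{\rm loc}$. On $P^+$
we have $(u_\infty,X)=(d,\nabla d/|\nabla d|)$. On $P^-$, either the same
formula holds or $(u_\infty,X)=(0,e)$.}

\medskip
Suppose that $y_k\to y\ne0$ and $u_k(y_k)\to\lambda\ne0$ along a subsequence.
By (T2), along a further subsequence the level curve of $u_k$ through $y_k$
converges, away from $0$, to a circle of radius $1/|\lambda|$ through $y$ and
$0$. Regular level curves of $u_k$ do not cross, so this circle does not meet
$\Gamma_0$ transversally off the origin. It is therefore tangent to $\Gamma_0$
at $0$, which means that $|\lambda|=|d(y)|$.

Thus the only possible limits of $u_k(y_k)$ are $0$ and $\pm d(y)$. If
$y_k,y_k'\to y$ gave two different limits along the same subsequence, then
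every intermediate value would also be a limit. Hence $(u_k)$ is locally
equicontinuous, and a subsequence converges locally uniformly to some
$u_\infty$. By continuity, $u_\infty/d$ is a constant in $\{0,1,-1\}$ on each
of $P^\pm$. On $P^+$ it is $1$, because $u_\infty=1$ on
$\Gamma_0\setminus\{0\}$. By (T2), $X_k\to\nabla u_\infty/|\nabla u_\infty|$ at
every point where $u_\infty\ne0$.

Let $X$ be a weak-$*$ limit of $X_k$. Its divergence $-u_\infty$ is locally
bounded off the origin, so $X\cdot e$ has the same trace from both sides of
$y_1=0$. The trace from $P^+$ is $1$. This excludes $u_\infty=-d$ on $P^-$.

If $u_\infty=0$ on $P^-$, then $X=(\partial_2\psi,-\partial_1\psi)$ there for a
$1$-Lipschitz function $\psi$, and we may assume that $\psi(0,\tau)=\tau$.
Letting $\tau\to\pm\infty$ in $|\psi(y)-\tau|\le|y-(0,\tau)|$ gives
$\psi(y)=y_2$. So $X=e$ on $P^-$. The convergence is strong there because
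$|X_k-e|^2\le2(1-X_k\cdot e)$.

\medskip
\textbf{Step 2.} \emph{For every non-negative $f\in C_c^\infty(t_0,\infty)$,}
\begin{equation}\label{noforce}
\int_{B_{r_0}}f'(u)\,Tu\cdot e\,dx=0.
\end{equation}

Multiply \eqref{cons} by $1-\zeta_{\eps_k}$ and integrate. Since
$|\mathcal F|\le2f(u)W|Tu-e|+C$, it suffices to show that
\begin{equation}\label{goal}
\frac1{\eps_k}\int\chi(x/\eps_k)\,f(u)\,W\,|Tu-e|\,dx\to0,
\end{equation}
where $0\le\chi\in C_c^\infty(\RR^2\setminus\{0\})$ equals $1$ on
$B_2\setminus B_1$. Let $K(t)=-\int_t^\infty f$. For a constant vector $\xi$,
an integration by parts gives
\[
J_k(\xi):=\frac1{\eps_k}\int\chi(x/\eps_k)f(u)(Tu-\xi)\cdot\nabla u\,dx
=\int K(u(\eps_ky))\big[\chi u_k-(X_k-\xi)\cdot\nabla\chi\big]\,dy .
\]
In particular, $J_k(0)$ is bounded.

We claim that $J_k(e)\to0$. On $P^+$ we have $K(u(\eps_ky))\to0$. If
$(u_\infty,X)=(0,e)$ on $P^-$, then the bracket tends to $0$ in $L^1(P^-)$. If
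$u_\infty=d$ on $P^-$, then the integral over $P^-$ tends to
\[
-K(-\infty)\int_{P^-}\dv\big(\chi(X-e)\big)\,dy,
\]
which vanishes because $X=e$ on $y_1=0$. This proves the claim. Now
\[
W=Tu\cdot\nabla u+\frac1W,\qquad
W|Tu-e|^2=2(Tu-e)\cdot\nabla u+\frac1W .
\]
By the Cauchy--Schwarz inequality, the square of the expression in
\eqref{goal} is at most $(J_k(0)+C\eps_k)(2J_k(e)+C\eps_k)$, which tends to $0$.

\medskip
\textbf{Step 3.} \emph{The contradiction.}

\medskip
Let $0\le f_0\in C_c^\infty(0,\infty)$ with $f_0\not\equiv0$. For large $k$ we
may take $f(t)=f_0(\eps_kt)$ in \eqref{noforce}, so that
$\int f_0'(u_k)X_k\cdot e\,dy=0$. By \eqref{apr}, the integrands are supported
in a fixed disc. Step 1 and dominated convergence give
\[
0=\int_{-\pi/2}^{\pi/2}\int_0^\infty
f_0'\Big(\frac{2\cos\vartheta}r\Big)(-\cos2\vartheta)\,r\,dr\,d\vartheta
=-3\pi\int_0^\infty f_0(\lambda)\lambda^{-4}\,d\lambda<0 .
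\]
This is the desired contradiction.

\medskip
\textbf{Step 4.} \emph{Conclusion.}

\medskip
After replacing $u$ by $-u$ if necessary, (T2) now gives nested closed curves
$\gamma_j$ around $0$, shrinking to $0$, on which $u=t_j>0$ with
$t_j\to\infty$. We first show that $u$ is bounded below near $0$. Otherwise,
let $\mathcal R_j$ be the closed region between $\gamma_1$ and $\gamma_j$, so
that $m_j:=\max_{\mathcal R_j}(-u)\to\infty$. Put
\[
\Omega_j=\{x\in\mathcal R_j:\ -u(x)>m_j-1/m_j\}.
\]
If $\Omega_j\subset B_{1/(2m_j)}$, then (T1) applied to $-u$ gives
$m_j\le m_j-1/(2m_j)$, which is false. So there is $x_j\in\Omega_j$ with
$|x_j|\ge1/(2m_j)$. Apply (T2) to $-u$ at these points. The limit cylinder
contains a vertical segment of length $2$ above the base point. Hence, for
some large $j$, there is a path from $x_j$ along which $-u>0$ and at whose end
$-u>m_j$. This path cannot cross $\partial\mathcal R_j$, which contradicts the
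definition of $m_j$.

Thus $u$ is bounded below, and for large $j$ we can apply (T1) to $-u$ in the
punctured interior of $\gamma_j$. It gives $u\ge t_j-\max_{\gamma_j}|x|$ there.
Therefore $u\to\infty$.
\end{proof}

\subsection{The change of variable}

From now on we assume that $u\to\infty$. Let
$\omega(\theta)=(\cos\theta,\sin\theta)$, and let $h(\theta,z)$ be the support
function of the convex curve $\{u=z\}$ given by (T3). For large $z$ it is
smooth, $0<h\le C/z$, and $h_z=-1/|\nabla u|<0$. Put
$\varrho=h+h_{\theta\theta}>0$ and $w=(1+h_z^2)^{1/2}$.

The surface is parametrised by $(h\omega+h_\theta\omega',z)$ and has normal
$(\omega,-h_z)/w$. In the coordinates $(\theta,z)$, its fundamental forms are
\[
\begin{pmatrix}\varrho^2&\varrho h_{z\theta}\\
\varrho h_{z\theta}&w^2+h_{z\theta}^2\end{pmatrix}
\quad\text{and}\quad
\frac1w\begin{pmatrix}\varrho&0\\0&-h_{zz}\end{pmatrix}.
\]
Hence the equation $H=z$ becomes
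\begin{equation}\label{supp}
h_{zz}+z(1+h_z^2)^{3/2}=\frac{1+h_z^2+h_{z\theta}^2}{h+h_{\theta\theta}} .
\end{equation}
We introduce
\[
s=z^2/2,\qquad a=z(h+h_{\theta\theta})-1,\qquad b=h_z<0 .
\]
The rescaled surface $t(M-(0,t))$ has support function
$t\,h(\theta,t+\sigma/t)$ at height $\sigma$. So (T3) shows that $a$, $b$ and
all their derivatives in $(\theta,s)$ tend to $0$ as $s\to\infty$. From
\eqref{supp} and the definition of $a$,
\begin{equation}\label{sys}
b_s=\NN(a,b,b_\theta),\qquad a_s=b+b_{\theta\theta}+\frac{1+a}{2s},
\end{equation}
where
\[
\NN(a,b,c):=\frac{1+b^2+c^2}{1+a}-(1+b^2)^{3/2}
=-a+a^2-\tfrac12b^2+c^2+O\big(|(a,b,c)|^3\big).
\]

Since $u\to\infty$, the field $\mathcal F$ in \eqref{cons} is constant near
$0$. Thus \eqref{noforce} holds for every $e$ and every
$f\in C_c^\infty(t_0,\infty)$. By the coarea formula, the vector
\[
\int_{\{u=z\}}\frac{Tu}{|\nabla u|}\,d\ell
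=\frac1z\int_0^{2\pi}\frac{(1+a)b}{\sqrt{1+b^2}}\,\omega\,d\theta
\]
is independent of $z$. It tends to $0$ as $z\to\infty$, so
\begin{equation}\label{bal}
\int_0^{2\pi}\Psi(a,b)\,\omega\,d\theta=0,\qquad
\Psi(a,b):=\frac{(1+a)b}{\sqrt{1+b^2}} .
\end{equation}

All of this applies to $U$. We denote the corresponding functions, which do
not depend on $\theta$, by $h_0,a_0,b_0$. Note that $h_0$ is the inverse
function of $U$. It remains to prove the following result.

\begin{theorem}\label{drum}
We have $\sup_\theta|h(\theta,z)-h_0(z)|=O(e^{-\sqrt3\,z^2/2})$ as $z\to\infty$.
\end{theorem}

\subsection{Proof of Theorem~\ref{drum}}

Let $\LL=\partial_s^2+\partial_\theta^2+1$. We denote by $\|\cdot\|$ the norm
of $L^2(S^1)$ and by a bar the mean value in $\theta$. We write
$g=\OO(s^{-\gamma})$ if $g$ and each of its derivatives in $(\theta,s)$ is
$O(s^{-\gamma})$.

\medskip
\textbf{Step 1.} \emph{We have $a,b=\OO(s^{-1})$.}

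\medskip
Differentiating the first equation in \eqref{sys} and using the second gives
\begin{equation}\label{beq}
b_{ss}=\NN_a\Big(b+b_{\theta\theta}+\frac{1+a}{2s}\Big)
+\NN_b\,b_s+\NN_c\,b_{s\theta}.
\end{equation}
We regard this as a linear elliptic equation for the positive function $-b$.
Its inhomogeneous term is $\OO(s^{-1})$, and
$(\NN_a,\NN_b,\NN_c)\to(-1,0,0)$ with all derivatives.

Suppose that $s_k|b(\theta_k,s_k)|\to\infty$ for some $s_k\to\infty$. By the
inhomogeneous Harnack inequality, the functions
$b(\theta,s_k+s)/b(\theta_k,s_k)$ are locally bounded. A subsequence converges
to a solution $g\ge0$ of $\LL g=0$ on $S^1\times\RR$ with $g\not\equiv0$. Then
$\bar g$ is a non-zero, non-negative solution of $\bar g''+\bar g=0$ on $\RR$,
which is impossible.

Hence $b=O(s^{-1})$, and Schauder estimates give $b=\OO(s^{-1})$. Solving the
first equation in \eqref{sys} for $a$ gives $a=\OO(s^{-1})$.

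\medskip
\textbf{Step 2.} \emph{With $q:=b+1/(2s)$, we have}
\begin{equation}\label{coarse}
a=\OO(s^{-3/2}),\qquad q=\OO(s^{-3/2}).
\end{equation}

By Step 1, \eqref{beq} and \eqref{sys},
\begin{equation}\label{qeq}
\LL q=\OO(s^{-2}),\qquad a=-q_s+\OO(s^{-2}).
\end{equation}
By Lemma~\ref{four}, the part of $q$ with Fourier modes of order at least two
is $O(s^{-2})$ in $L^2(S^1)$. By \eqref{bal} and Step 1, so is the part of
order one. Interior estimates for \eqref{qeq} then give
$q-\bar q=\OO(s^{-2})$ and $a-\bar a=\OO(s^{-2})$.

We now average \eqref{sys} and put $p=\bar a+5/(8s^2)$. This yields
\[
p'=\bar q+\frac p{2s}+O(s^{-3}),\qquad
\bar q'=-p+p^2-\frac12\bar q^2+\frac{\bar q}{2s}+O(s^{-3}).
\]
Let $\mathcal E=p^2+(1+p)\bar q^2$. The terms $p^2\bar q$ and $\bar q^3$ cancel
in $\mathcal E'$. Since $p,\bar q=O(s^{-1})$, we find that
\[
\mathcal E'=\mathcal E/s+O(s^{-4}).
\]
So $(\mathcal E/s)'=O(s^{-5})$, and integration from infinity gives
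$\mathcal E=O(s^{-3})$. Thus $q=O(s^{-3/2})$, and \eqref{coarse} follows from
\eqref{qeq} and interior estimates.

\medskip
\textbf{Step 3.} \emph{An integral inequality for $\phi:=h-h_0$.}

\medskip
We have $a-a_0=z(\phi+\phi_{\theta\theta})$ and $b-b_0=z\phi_s$. Also
$(z\phi_s)_s=z(\phi_{ss}+\phi_s/(2s))$. By \eqref{coarse}, on the segment from
$(a_0,b_0,0)$ to $(a,b,b_\theta)$,
\begin{equation}\label{coef}
(\NN_a,\NN_b,\NN_c)=\Big(-1,\frac1{2s},0\Big)+\OO(s^{-3/2}).
\end{equation}
Subtract the first equations in \eqref{sys} for $h$ and $h_0$. The terms
$\phi_s/(2s)$ cancel, and we obtain
\begin{equation}\label{lin}
\LL\phi=F:=c_1(\phi+\phi_{\theta\theta})+c_2\phi_s+c_3\phi_{s\theta},
\qquad c_i=\OO(s^{-3/2}).
\end{equation}
Moreover, $\phi\to0$ and $\phi_s\to0$ as $s\to\infty$. Set
\[
Y(s)=\|\phi(\cdot,s)\|,\qquad Y^*(s)=\sup_{|\sigma-s|\le1}Y(\sigma).
\]
By interior estimates for \eqref{lin}, the derivatives of $\phi$ of order at
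most two are bounded by $CY^*(s)$. In particular, $|F|\le Cs^{-3/2}Y^*(s)$.

We estimate the Fourier modes of $\phi$ in three groups. The mean value is
\[
\bar\phi(s)=\int_s^\infty\sin(\tau-s)\,\bar F(\tau)\,d\tau .
\]
For the modes of order one, subtract the identities \eqref{bal} for $h$ and
$h_0$. On the relevant segment,
$(\Psi_a,\Psi_b)=(-1/(2s),1)+O(s^{-3/2})$, while
$\int(\phi+\phi_{\theta\theta})\,\omega\,d\theta=0$. Hence
\[
\Big|\frac d{ds}\int_0^{2\pi}\phi\,\omega\,d\theta\Big|\le Cs^{-3/2}Y^*(s),
\]
and we integrate this from infinity. For the remaining modes we use
Lemma~\ref{four} with $j=2$. Altogether, for all large $s_0$ and all $s\ge s_0$,
\begin{equation}\label{ineq}
Y(s)\le Y(s_0)e^{-\sqrt3(s-s_0)}
+C_1\int_{s_0}^\infty e^{-\sqrt3(s-\tau)^+}\tau^{-3/2}Y^*(\tau)\,d\tau ,
\end{equation}
where $C_1$ does not depend on $s_0$.

\medskip
\textbf{Step 4.} \emph{Comparison with a family of barriers.}

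\medskip
For $\eta>0$, let $w_\eta(s)=e^{-\sqrt3s}+\eta$. For all $s$, $\tau$ and $\eta$,
\[
e^{-\sqrt3(s-\tau)^+}w_\eta(\tau)\le w_\eta(s).
\]
Fix $s_0$ so large that $2C_1e^{\sqrt3}s_0^{-1/2}\le1/2$. This choice does not
depend on $\eta$. Since $Y$ is bounded, the number
$K_\eta=\sup_{s\ge s_0-1}Y(s)/w_\eta(s)$ is finite, and
$Y^*\le e^{\sqrt3}K_\eta w_\eta$ on $[s_0,\infty)$. By \eqref{ineq},
\[
K_\eta\le C_2+\tfrac12K_\eta,\qquad
C_2:=e^{\sqrt3s_0}\max_{[s_0-1,s_0]}Y .
\]
Thus $Y\le2C_2w_\eta$ for every $\eta>0$. Letting $\eta\to0$, we get
$Y(s)\le2C_2e^{-\sqrt3s}$. Since $|\phi|\le CY^*$, Theorem~\ref{drum} follows.
\qed

\medskip
\textbf{Proof of Theorem~\ref{main}(a).} By Proposition~\ref{infty}, we may
assume that $u\to\infty$. Then $|\nabla u|\to\infty$ by (T3). Let $z=u(x)$. A
convex curve lies between the circles about $0$ whose radii are the minimum
and the maximum of its support function. Hence
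$|x|=h_0(z)+O(e^{-\sqrt3z^2/2})$. By \eqref{coarse},
\begin{equation}\label{h0}
zh_0(z)=1+O(z^{-3}),\qquad h_0'(z)=-z^{-2}(1+o(1)).
\end{equation}
It follows that $z^2-|x|^{-2}\to0$ and $|z-U(|x|)|\le Cz^2e^{-\sqrt3z^2/2}$.
This proves \eqref{rate}. \qed

\section{Proof of Theorem~\ref{main}(b): Removable and weak singularities}
\label{secb}

Let $u$ be bounded in $B_{r_0}^*$. Testing \eqref{eq} with $u$ times a cut-off
function that vanishes near $0$ shows that $\nabla u$ is integrable near $0$.
So the subgraph $E=\{(x,z):x\in B_{r_0}^*,\ z<u(x)\}$ has locally finite
perimeter in $B_{r_0}\times\RR$.

Extend $n=(-Tu,\nu)$ so that it does not depend on $z$. Off the vertical axis,
it is a $C^1$ unit field with $\dv n=u(x)$, and it is the outer normal of $E$
on $M$. Let $E'$ be a set of locally finite perimeter with
$E\triangle E'\Subset\mathcal B$, where $\mathcal B\Subset B_{r_0}\times\RR$ is
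a ball. Apply the divergence theorem to $(1-\zeta_\eps)n$ on $E$ and $E'$, and
let $\eps\to0$. We obtain
\[
P(E;\mathcal B)\le P(E';\mathcal B)+\sup_{B_{r_0}^*}|u|\;|E\triangle E'|.
\]
By Theorem~\ref{almost}, the closure $\overline M$ is a $C^{1,\alpha}$ surface
in $B_{r_0}\times\RR$. It meets the axis in
\[
I=\{0\}\times[l_-,l_+],\qquad l_-=\liminf_{x\to0}u,\quad l_+=\limsup_{x\to0}u .
\]

Near a point of $I$, write $\overline M$ as the graph of a $C^{1,\alpha}$
function $\varphi$ over its tangent plane, with $E$ below the graph. Away from
the projection of $I$, the function $-\dv T\varphi$ equals the height $z$ of
the corresponding point. This projection is a segment or a point, and
$T\varphi$ is continuous. So the equation holds weakly across it, and
$\varphi$ is real-analytic by elliptic regularity.

Thus, near $(0,l_+)$, the surface is the zero set of an analytic function. If
$l_-<l_+$, this function vanishes on a piece of the axis below $(0,l_+)$, and
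hence also on a piece above it. This contradicts the definition of $I$.
Therefore $l_-=l_+$, and $u$ extends continuously to $0$. If the tangent plane
at $(0,u(0))$ is not vertical, then (i) holds. If it is vertical, then
$\nu\to0$ and (ii) holds. \qed

\section{Basic tools}\label{tools}

The first lemma is a case of the Concus--Finn comparison principle \cite{CF0}.
We include the short proof.

\begin{lemma}[Comparison with a cone]\label{cone}
Assertion {\rm(T1)} holds.
\end{lemma}

\begin{proof}
The function $v=t+\rho-|x|$ satisfies
$-\dv Tv=1/(\sqrt2|x|)\ge u=-\dv Tu$ in $\Omega$, and $v\ge u$ on
$\partial\Omega\setminus\{0\}$. For $\delta>0$, let
$\psi=\min\{(u-v-\delta)^+,1\}$ in $\Omega$ and $\psi=0$ elsewhere. Testing
with $(1-\zeta_\eps)\psi$ gives
\[
\int(1-\zeta_\eps)(Tu-Tv)\cdot\nabla\psi\,dx\le2\int|\nabla\zeta_\eps|\,dx\to0 .
\]
The map $\xi\mapsto\xi/\sqrt{1+|\xi|^2}$ is strictly monotone, so
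$\nabla\psi=0$ and hence $\psi=0$. Letting $\delta\to0$ gives $u\le v$.
\end{proof}

\begin{lemma}[Curvature estimate]\label{curv}
We have $|A|\le C(|u|+1/|x|)$ in $B_{r_0}^*$. If $u\to\infty$ at $0$, then
$|A|\le Cu$ near $0$.
\end{lemma}

\begin{proof}
Let $\delta=\frac14(|u|+1/|x|)^{-1}$ in the first case and $\delta=1/u$ in the
second. If the assertion fails, there are points $P_k=(x_k,u(x_k))$ with
$x_k\to0$ and $\delta_k|A|(P_k)\to\infty$, where $\delta_k=\delta(x_k)$. For
large $k$, the part of $M$ in the closed ball of radius $\delta_k$ about $P_k$
is compact, and $|z|\le2/\delta_k$ on it.

Let $Q_k$ maximise $|A|(Q)(\delta_k-|Q-P_k|)$ on this part, and put
$\lambda_k=|A|(Q_k)$. The surfaces $\lambda_k(M-Q_k)$ have curvature at most
$2$ in balls whose radii tend to infinity, and their mean curvatures tend to
$0$. By Proposition~\ref{compact}, a subsequence converges to a complete
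minimal surface with $\nu\ge0$ and with $|A|=1$ at the base point. This
contradicts Theorem~\ref{oss}.
\end{proof}

In the next lemma, $Z$ is either empty or the vertical axis, and
$1/\dist(\cdot,\emptyset)=0$.

\begin{lemma}[Limits are cylinders]\label{cyl}
Let $\Sigma$ be a limit of upward oriented graphs in the sense of
Proposition~\ref{compact}. Suppose that $H=1$ and
$|A|\le C(1+1/\dist(\cdot,Z))$ on $\Sigma$. Then $\Sigma$ covers
$(\Gamma\times\RR)\setminus Z$ for some unit circle $\Gamma$, and $n$ is the
outer normal.
\end{lemma}

\begin{proof}
On $\Sigma$ we have $\nu\ge0$ and $\Delta\nu+|A|^2\nu=0$. If $\nu$ vanishes at
one point, then it vanishes identically. In that case $\Sigma$ is vertical,
and the conclusion follows from $H=1$ and completeness off $Z$.

Suppose, then, that $\nu>0$. Two sheets over the same point must coincide,
since both are $C^1$ limits of the same functions. So $\Sigma$ covers the graph
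of a solution $v$ of $-\dv Tv=1$ on a connected open set $D$. If
$Z\ne\emptyset$, then $0\notin D$. In the rest of the proof, the exceptional
point $0$ is to be ignored if $Z=\emptyset$.

Let $y\in\partial D\setminus\{0\}$, and let $y_k\in D$ tend to $y$. Then
$|\nabla v(y_k)|\to\infty$. Otherwise, completeness and the curvature bound
would show that $D$ contains discs of a fixed radius about infinitely many
$y_k$. Translate the graph vertically by $-v(y_k)$. A subsequence converges to
a surface on which $\nu$ vanishes at the base point, and hence to a cylinder
over a unit circle $\Gamma\ni y$. Along this subsequence, $Tv(y_k)$ tends to the
inner normal of $\Gamma$.

Each point of $\Gamma\setminus\{0\}$ is a limit of points of $D$ at which
$|\nabla v|\to\infty$. Hence $\Gamma\subset\partial D$, and $D$ lies either
inside or outside $\Gamma$. Consider the family of all circles obtained in
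this way. It covers $\partial D\setminus\{0\}$.

\smallskip
\textbf{Case 1:} \emph{$D$ lies inside one of the circles, say $\Gamma$.}
Every circle of the family lies in $\overline D$, so it equals $\Gamma$. Thus
$D$ is the disc bounded by $\Gamma$, possibly without the point $0$. The field
$Tv$ extends continuously to $\Gamma\setminus\{0\}$ as the inner normal. The
divergence theorem gives $\pi=|D|=2\pi$, which is false.

\smallskip
\textbf{Case 2:} \emph{$D$ lies outside all the circles} (there may be none).
Since the circles lie in $\overline D$, the open discs they bound are pairwise
disjoint, and so the family is locally finite. Let $S$ be the discrete set
consisting of $0$ and the points where two circles touch. Near a point of a
circle that is not in $S$, the set $D$ is exactly the outer side of that
circle. Hence the union of $D$ and the closed discs is relatively open and
closed in the connected set $\RR^2\setminus S$, and so it contains this set.

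Define $X=Tv$ in $D$, and $X(y)=c-y$ on each closed disc with centre $c$. Then
$X$ is continuous on $\RR^2\setminus S$, $|X|\le1$, and $-\dv X\ge1$ in the
sense of distributions. This gives $\pi\rho^2\le2\pi\rho$ for every $\rho>0$,
which is false.
\end{proof}

\begin{lemma}[Limit circles and the \emph{a priori} estimate]\label{circle}
Assertion {\rm(T2)} holds.
\end{lemma}

\begin{proof}
After passing to a subsequence, either $t_kx_k\to y\ne0$ or
$t_k|x_k|\to\infty$. In the first case, let $\Sigma_k=t_k(M-(0,t_k))$ and let
$Z$ be the axis. In the second, let $\Sigma_k=t_k(M-(x_k,t_k))$ and
$Z=\emptyset$. The mean curvature of $\Sigma_k$ at height $\sigma$ is
$1+\sigma/t_k^2$. By Lemma~\ref{curv}, Proposition~\ref{compact} and
Lemma~\ref{cyl}, a subsequence converges to $(\Gamma\times\RR)\setminus Z$ for
a unit circle $\Gamma$, and $Tu$ converges to the inner normal. In particular,
for every sequence as in (T2),
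\begin{equation}\label{steep}
|\nabla u(x_k)|\to\infty .
\end{equation}

\emph{Claim: if $\Gamma\times\RR$ does not meet $Z$, then the level curve
through $x_k$ closes up after one turn for large $k$.}

Use polar coordinates about the centre of $\Gamma$. The rescaled level curve
contains an arc $r=r_k(\vartheta)$, $-\pi\le\vartheta\le3\pi$, with $r_k\to1$
smoothly. If the claim fails, then along a subsequence the two arcs
$r=r_k(\vartheta)$ and $r=r_k(\vartheta+2\pi)$, $|\vartheta|\le\pi$, are
disjoint. The radial derivative of $u$ is negative on both. On the ray
$\vartheta=0$, there is therefore a point $x_k'$ between them at which $u=t_k$
and the radial derivative is non-negative.

The first part of the proof applies to $x_k'$. Near $x_k'$, the level curve
through this point is trapped between the two arcs, so its limit circle is
$\Gamma$. Then $Tu(x_k')$ tends to the inner normal of $\Gamma$, which
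contradicts the choice of $x_k'$. The claim is proved.

Suppose now that $Z=\emptyset$, or that $0$ lies outside $\Gamma$. The closed
level curve then bounds a domain on which $t_k|x|\ge c>0$, and $u>t_k$ just
inside the curve. So $u$ has an interior maximum in this domain. These maximum
points contradict \eqref{steep}. Hence $t_k|x_k|\to\infty$ is impossible, and
$0$ lies on or inside $\Gamma$. Applying this to $u$ and $-u$ also gives
\eqref{apr}.
\end{proof}

\begin{lemma}[Convex level curves]\label{convex}
Assertion {\rm(T3)} holds.
\end{lemma}

\begin{proof}
Since $u\to\infty$, the graph does not accumulate on the axis, and the second
estimate of Lemma~\ref{curv} holds. So the first part of the previous proof
and its Claim apply to \emph{every} sequence $x_k\to0$, with
$\Sigma_k=t_k(M-(x_k,t_k))$ and $Z=\emptyset$.

Consequently, $|\nabla u|\to\infty$. For large $t$, each component of $\{u=t\}$
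is a strictly convex closed curve of diameter $(2+o(1))/t$, across which $u$
increases inwards. As $u$ has no critical points near $0$, each such curve
surrounds $0$. For the same reason, there cannot be two of them at one level.
Thus $t_kx_k$ is bounded, and the convergence stated in (T3) follows.
\end{proof}

\section{Proof of Theorem~\ref{exist}: Existence and non-uniqueness}\label{secex}

\emph{Proof of Theorem~\ref{exist}(i).} We look for the surface in the form
$x_1=\varphi(x_2,z)$. By the Cauchy--Kovalevskaya theorem, the problem
\[
-\dv T\varphi=z,\qquad
\varphi(x_2,z_0)=-\tfrac12z_0x_2^2,\qquad
\varphi_z(x_2,z_0)=-\tfrac14x_2^2
\]
has an analytic solution near $(0,z_0)$. Put $\tau=z-z_0$. Since
$\nabla\varphi(0,z_0)=0$, the equation gives
$\Delta\varphi=-z_0-\tau+O(x_2^2+\tau^2)$. Comparing Taylor coefficients, we get
\[
\varphi=-\tfrac12z_0x_2^2-\tfrac14x_2^2\tau-\tfrac1{12}\tau^3
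+O\big(|(x_2,\tau)|^4\big),\qquad
\varphi_z=-\tfrac14(x_2^2+\tau^2)+O\big(|(x_2,\tau)|^3\big).
\]
So $\varphi_z<0$ in a punctured neighbourhood of $(0,z_0)$. The map
$(x_2,z)\mapsto(\varphi(x_2,z),x_2)$ is therefore a homeomorphism onto a
neighbourhood of $0$, and it is an analytic diffeomorphism away from $(0,z_0)$.

Hence the surface is the graph of a continuous function $u$ that is analytic
off $0$. Locally $\{z<u\}=\{x_1<\varphi\}$, so the orientations agree and $u$
solves \eqref{eq}. The tangent plane at $(0,z_0)$ is $x_1=0$. \qed

\medskip
\emph{Proof of Theorem~\ref{exist}(ii).} Let $\gamma=\sqrt{m^2-1}$. The function
$h=h_0+\phi$ solves \eqref{supp} if and only if $\LL\phi=\mathcal Q(\phi)$, where
\[
\mathcal Q(\phi)=\frac1z\Big[
\NN\big(a_0+z(\phi+\phi_{\theta\theta}),\,b_0+z\phi_s,\,z\phi_{s\theta}\big)
-\NN(a_0,b_0,0)\Big]+\phi+\phi_{\theta\theta}-\frac{\phi_s}{2s}.
\]
We work with functions on $S^1\times[s_0,\infty)$ that are even and
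$2\pi/m$-periodic in $\theta$. This class is preserved by $\mathcal Q$, since
$\NN$ is even in its last argument. Write $|\cdot|_{k,s}$ for the norm of
$C^{k,1/2}(S^1\times[s,s+1])$. Let $\mathcal X$ be the Banach space of such
functions with
\[
\|\phi\|_{\mathcal X}=\sup_{s\ge s_0}e^{\gamma s}|\phi|_{2,s}<\infty .
\]

Fix a radius $L$. If $\|\phi\|_{\mathcal X}\le L$ and $s_0$ is large, then
$z\phi$ is exponentially small. So \eqref{coef} holds in the norms
$|\cdot|_{0,s}$ at the arguments of $\NN$ above. For $\phi,\tilde\phi$ in this
ball, the mean value formula gives
\begin{equation}\label{lip}
|\mathcal Q(\phi)-\mathcal Q(\tilde\phi)|_{0,s}
\le Cs^{-3/2}|\phi-\tilde\phi|_{2,s},\qquad\mathcal Q(0)=0 .
\end{equation}

We next construct a right inverse $\mathcal G$ of $\LL$. Suppose that
$|F|_{0,s}\le s^{-3/2}e^{-\gamma s}$. Write
$F=F_0(s)+F_m(s)\cos m\theta+F^\perp$, where $F^\perp$ has modes of order at
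least $2m$, and define
\[
\mathcal GF=\int_s^\infty\sin(\tau-s)F_0(\tau)\,d\tau
+\frac{\cos m\theta}{\gamma}\int_s^\infty\sinh\big(\gamma(\tau-s)\big)F_m(\tau)\,d\tau
+\psi .
\]
Here $\psi$ is the bounded solution of $\LL\psi=F^\perp$ that has only modes of
order at least $2m$ and vanishes at $s=s_0$. The first two terms are
$O(s^{-1/2}e^{-\gamma s})$. Since $\sqrt{4m^2-1}>\gamma$, Lemma~\ref{four}
gives $\|\psi(\cdot,s)\|\le Cs^{-3/2}e^{-\gamma s}$. By interior and boundary
Schauder estimates,
\begin{equation}\label{inv}
|\mathcal GF|_{2,s}\le Cs^{-1/2}e^{-\gamma s},
\end{equation}
with $C$ independent of $s_0$.

Let $\phi^0=c\,e^{-\gamma s}\cos m\theta$, so that $\LL\phi^0=0$. Take
$L=\|\phi^0\|_{\mathcal X}+1$, which does not depend on $s_0$. By \eqref{lip}
and \eqref{inv}, the map $\phi\mapsto\phi^0+\mathcal G\mathcal Q(\phi)$ is a
contraction of the closed ball of radius $L$ when $s_0$ is large. Its fixed
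point is smooth for $s>s_0$ by elliptic regularity, and
\[
\phi=e^{-\gamma s}\big(c\cos m\theta+O(s^{-1/2})\big).
\]

For large $z$, the function $h=h_0+\phi$ satisfies $h+h_{\theta\theta}>0$,
$h_z<0$ and $0<h\to0$. So it is the support function of strictly nested convex
curves that shrink to $0$. These are the level curves of a smooth function $u$
in a punctured disc, and $u$ solves \eqref{eq} by \eqref{supp}.

Finally, the point $x=h\omega+h_\theta\omega'$ has polar angle
$\vartheta=\theta+o(1)$ and modulus
$r=h_0(z)+\phi+O(ze^{-2\gamma s})$. By \eqref{h0},
\[
u(x)-U(r)=(1+o(1))\,z^2\,(r-h_0(z)),\qquad z^2-r^{-2}\to0 .
\]
This proves \eqref{modes}. \qed

\appendix
\section{Auxiliary results}\label{app}

We use the Harnack inequality and the Schauder estimates as in
\cite[Chapters 6 and 8]{GT}, and the analyticity of solutions of analytic
elliptic equations as in \cite{Mo}.

The following compactness statement is standard; see, for example, \cite{RST}.
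It follows by writing the surfaces locally as graphs of uniform size, and then
using Schauder estimates and a diagonal argument.

\begin{proposition}[Compactness]\label{compact}
Let $Z$ be empty or a line. Let $\Sigma_k$ be oriented immersed surfaces in
$\RR^3$ with base points converging to $P\notin Z$. Suppose that their mean
curvatures are restrictions of affine functions that converge to a constant
$H_0$. Suppose also that, for every compact $K\subset\RR^3\setminus Z$ and all
large $k$, the second fundamental forms are bounded in $K$ independently of
$k$, and no divergent path of finite length in $\Sigma_k$ stays in $K$.

Then a subsequence converges smoothly to a connected immersed surface
$\Sigma\subset\RR^3\setminus Z$ through $P$ with mean curvature $H_0$. It is
complete off $Z$: every divergent path of finite length in $\Sigma$ tends to a
point of $Z$. Convergence means that compact parts of the universal cover of
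$\Sigma$ are smooth limits of pieces of $\Sigma_k$.
\end{proposition}

\begin{theorem}[Osserman \cite{Os}]\label{oss}
A complete connected oriented minimal surface in $\RR^3$ whose normals omit an
open subset of the sphere is a plane.
\end{theorem}

\begin{theorem}[{See \cite[Theorems 21.8 and 28.1]{Ma}}]\label{almost}
Let $E$ have locally finite perimeter in an open set $\mathcal U\subset\RR^3$.
Suppose that, for some $\Lambda$,
\[
P(E;\mathcal B)\le P(E';\mathcal B)+\Lambda|E\triangle E'|
\]
whenever $\mathcal B\Subset\mathcal U$ is a ball and
$E\triangle E'\Subset\mathcal B$. Then the support of the perimeter measure of
$E$ in $\mathcal U$ is a $C^{1,\alpha}$ surface for every $\alpha<1/2$, and $E$
lies locally on one side of it, up to a null set.
\end{theorem}

\begin{lemma}\label{four}
Let $j\ge2$ and $\mu_j=\sqrt{j^2-1}$. Let $\psi$ be a bounded solution of
$\LL\psi=F$ on $S^1\times[s_0,\infty)$, with $F$ bounded. If $\psi$ has only
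Fourier modes of order at least $j$, then
\[
\|\psi(\cdot,s)\|\le\|\psi(\cdot,s_0)\|\,e^{-\mu_j(s-s_0)}
+\frac1{2\mu_j}\int_{s_0}^\infty e^{-\mu_j|s-\tau|}\,\|F(\cdot,\tau)\|\,d\tau .
\]
\end{lemma}

\begin{proof}
A Fourier coefficient of order $l\ge j$ is a bounded solution of
$\psi_l''-\mu_l^2\psi_l=F_l$. Hence
\[
\psi_l(s)=\psi_l(s_0)e^{-\mu_l(s-s_0)}
-\frac1{2\mu_l}\int_{s_0}^\infty
\big(e^{-\mu_l|s-\tau|}-e^{-\mu_l(s+\tau-2s_0)}\big)F_l(\tau)\,d\tau .
\]
The kernel lies between $0$ and $e^{-\mu_j|s-\tau|}/(2\mu_j)$. The estimate
follows from Parseval's identity and Minkowski's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} L. Bers, Isolated singularities of minimal surfaces,
\emph{Ann. of Math.} 53 (1951), 364--386.

\bibitem{BV} M.-F. Bidaut-V\'eron, Global existence and uniqueness results for
singular solutions of the capillarity equation, \emph{Pacific J. Math.} 125
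(1986), 317--333.

\bibitem{CC} T.-Y. Chang and F. C. C\^irstea, Singular solutions for
divergence-form elliptic equations involving regular variation theory:
Existence and classification, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 34 (2017), 1483--1506.

\bibitem{CD} F. C. C\^irstea and Y. Du, Isolated singularities for weighted
quasilinear elliptic equations, \emph{J. Funct. Anal.} 259 (2010), 174--202.

\bibitem{CF0} P. Concus and R. Finn, On capillary free surfaces in a
gravitational field, \emph{Acta Math.} 132 (1974), 207--223.

\bibitem{CF1} P. Concus and R. Finn, A singular solution of the capillary
equation. I: Existence, \emph{Invent. Math.} 29 (1975), 143--148.

\bibitem{CF2} P. Concus and R. Finn, A singular solution of the capillary
equation. II: Uniqueness, \emph{Invent. Math.} 29 (1975), 149--160.

\bibitem{Fi} R. Finn, \emph{Equilibrium Capillary Surfaces}, Springer, 1986.

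\bibitem{FV} A. Friedman and L. V\'eron, Singular solutions of some quasilinear
elliptic equations, \emph{Arch. Rational Mech. Anal.} 96 (1986), 359--387.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HRS} L. Hauswirth, H. Rosenberg and J. Spruck, On complete mean
curvature $\frac12$ surfaces in $\mathbb H^2\times\RR$, \emph{Comm. Anal.
Geom.} 16 (2008), 989--1005.

\bibitem{KKS} N. Korevaar, R. Kusner and B. Solomon, The structure of complete
embedded surfaces with constant mean curvature, \emph{J. Differential Geom.} 30
(1989), 465--503.

\bibitem{Lo} M. Longinetti, On minimal surfaces bounded by two convex curves in
parallel planes, \emph{J. Differential Equations} 67 (1987), 344--358.

\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational
Problems}, Cambridge University Press, 2012.

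\bibitem{Mo} C. B. Morrey, \emph{Multiple Integrals in the Calculus of
Variations}, Springer, 1966.

\bibitem{Ni} R. Nickolov, Uniqueness of the singular solution to the capillary
equation, \emph{Indiana Univ. Math. J.} 51 (2002), 127--169.

\bibitem{Os} R. Osserman, Proof of a conjecture of Nirenberg, \emph{Comm. Pure
Appl. Math.} 12 (1959), 229--232.

\bibitem{RST} H. Rosenberg, R. Souam and E. Toubiana, General curvature
estimates for stable $H$-surfaces in 3-manifolds and applications,
\emph{J. Differential Geom.} 84 (2010), 623--648.

\bibitem{Se} J. Serrin, Isolated singularities of solutions of quasi-linear
equations, \emph{Acta Math.} 113 (1965), 219--240.

\bibitem{Sp} J. Spruck, Infinite boundary value problems for surfaces of
constant mean curvature, \emph{Arch. Rational Mech. Anal.} 49 (1972), 1--31.

\bibitem{XY} M. Xu and H. Yang, Isolated singularities of weak solutions to the
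quasilinear Lane--Emden equation, arXiv:2611.30803 (2026).

\end{thebibliography}
\end{document}
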